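\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\jt}{\langle\tau\rangle}
\newcommand{\bh}{\mathbf h}
\newcommand{\Lb}{\underline L}
\newcommand{\LP}{\mathsf P}
\newcommand{\LQ}{\mathsf Q}

\begin{document}

\title[Sharp decay on Schwarzschild in harmonic gauge: odd part]{Sharp decay on the Schwarzschild spacetime in the harmonic gauge: odd part}
\author{Claude}
\date{Autonomous unpublished manuscript}

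\begin{abstract}
We determine the late time behavior of odd solutions of the linearized Einstein equation on the Schwarzschild background in the harmonic gauge. For rapidly decaying data, the solution converges to a linearized Kerr solution at the rate $\tau^{-6}$ for bounded $r$, and we compute the leading term. This rate is optimal, and it is one power slower than Price's law. We also find the optimal rate for slowly decaying data, and for odd solutions of the Lichnerowicz d'Alembertian equation which violate the gauge condition. For the latter, $\tau^{-6}$ is replaced by $\tau^{-4}$.
\end{abstract}
\maketitle

\section{Introduction}
The stability of the Kerr family under the vacuum Einstein equation $Ric(g)=0$ has long guided mathematical relativity. We refer to \cite{KS,Hintz26,Szeftel} for the non-linear theory. The linear problem asks how fast a solution of
\begin{align}\label{LVEE}
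\delta Ric\big|_g(h)=0
\end{align}
approaches a linearized Kerr solution. The answer depends on the gauge. The classical choice is the harmonic gauge
\begin{align}\label{HG}
\Gamma_b:=\nabla^a\Big(h_{ab}-\frac12(\operatorname{tr}_gh)g_{ab}\Big)=0,
\end{align}
in which \eqref{LVEE} becomes the Lichnerowicz d'Alembertian equation
\begin{align}\label{Lich}
\Box h_{ab}+2R_{acbd}h^{cd}=0.
\end{align}

On the Schwarzschild background, the analysis of \eqref{LVEE} goes back to Regge and Wheeler \cite{RW}. Quantitative linear stability was proved by Dafermos, Holzegel and Rodnianski \cite{DHR} in a double null gauge, and in other gauges by Hung, Keller and Wang \cite{HKW} and by Johnson \cite{Johnson}. In the gauge \eqref{HG}, Hung \cite{Hung} proved that odd solutions decay to a linearized Kerr solution at the rate $\tau^{-1+\delta}$, and he treated even solutions in \cite{Hung-even}. H\"afner, Hintz and Vasy \cite{HHV,HHV2} work on Kerr backgrounds in harmonic and generalized harmonic gauges. For data of size $r^{-1-a}$ with $0<a<1$, they obtain the rate $\tau^{-1-a+\delta}$ up to linearized Kerr and pure gauge terms. The non-linear result of Hintz \cite{Hintz26} has the rate $\tau^{-2-\epsilon}$, which can be raised to $\tau^{-3}$, in a gauge that is adjusted to the solution.

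Much more is known about gauge-invariant quantities. Price's law \cite{Price,Leaver} says that their $\ell$-th angular mode decays like $\tau^{-2\ell-3}$, so that the slowest radiative mode decays like $\tau^{-7}$. Sharp forms of this law are due to Angelopoulos, Aretakis and Gajic \cite{AAG,AAG2} and Hintz \cite{Hintz22} for scalar waves, and to Ma and Zhang \cite{MZ} for fields with spin.

In this paper we find the true rate of the odd metric perturbation itself, in the unmodified gauge \eqref{HG} and with no gauge term subtracted. We also treat all odd solutions of \eqref{Lich}, whether or not they satisfy \eqref{HG}. Below, $\tau$ is the retarded time for large $r$ and the advanced time near the horizon, and $K_m$ are the linearized angular momentum solutions.

\begin{theorem}[rough version]
Let $h$ be an odd solution of \eqref{Lich} whose data fall off like $r^{-1-a}$, $a>0$, up to a linearized Kerr solution. There are three numbers $d_m$ such that $\hat h:=h-\sum_md_mK_m$ satisfies, for $\tau\ge2$ and $r\geq 2M$,
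\begin{align*}
|\hat h|&\le \frac{Cr}{\tau^{\min\{a,4\}}(\tau+r)^2}\quad\text{if \eqref{HG} holds},&
|\hat h|&\le \frac{Cr}{\tau^{\min\{a,2\}}(\tau+r)^2}\quad\text{in general}.
\end{align*}
Neither power of $\tau$ can be improved. If $a>4$, respectively $a>2$, then for bounded $r$ the leading term of $\hat h$ is $\tau^{-6}$, respectively $\tau^{-4}$, times an explicit stationary deformation tensor.
\end{theorem}

We obtain the leading term of every angular mode. In the harmonic gauge, a mode with $\ell\ge2$ decays like $\tau^{-2\ell-2}$. Although its leading profile is pure gauge, the coefficient is a nonzero multiple of the gauge-invariant constant in Price's law. Hence no residual gauge transformation with rapidly decaying data restores the rate $\tau^{-2\ell-3}$. We do not treat even solutions. Our hypothesis on the data also involves more derivatives than that of \cite{Hung}, including weighted radial ones, and we do not count them.

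The proof starts by reducing \eqref{Lich} to a triangular system of Regge-Wheeler equations. For separated modes this reduction is due to Berndtson \cite{Berndtson} and Khavkine \cite{Khavkine}; see also \cite{Johnson2}. We derive the version we need in physical space. We then prove Price's law for such systems. The only energy estimate involved combines the Morawetz multiplier of \cite{DHR} with the red-shift and $r^p$ methods of Dafermos and Rodnianski \cite{DR,DR2}. The passage to time integrals follows the idea of \cite{AAG}, and the expansion of stationary solutions parallels the low frequency analysis of \cite{Hintz22}. Recovering $h$ takes two integrations in time in general, and one under \eqref{HG}. This explains the rates, provided the tails of the components of the system do not cancel. We show that they do not by finding the linear relations between their constants.

Section 2 fixes the notation and ends with the precise theorem. Sections 3 and 4 concern the Regge-Wheeler system. In section 5 we return to $h$ and settle the modes $\ell\ge2$. Section 6 treats $\ell=1$ and completes the proof. The appendices contain the algebra.

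\section{Preliminary}
\subsection{Schwarzschild spacetime}
Fix $M>0$ and let $f=1-2M/r$ and $dr_*=f^{-1}dr$. We work on the exterior region together with its future horizon $\{r=2M\}$. The metric is
\[
g=\tilde g+r^2\mathring\sigma,\qquad \tilde g=-f\,dt^2+f^{-1}dr^2,
\]
where $\mathring\sigma$ is the round metric. Indices $A,B$ refer to $\tilde g$ and $\alpha,\beta$ to $\mathring\sigma$. The rotation fields are $\Omega_i$, and in the coordinates $(t,r_*)$ we put
\[
T=\partial_t,\qquad X=\partial_{r_*},\qquad L=T+X,\qquad \Lb=T-X.
\]
These fields are smooth up to the horizon, where $X=T$. The Hodge star of $\tilde g$ is normalized by $(\star du)(T)=Xu$ and $(\star du)(X)=Tu$.

We use two time functions,
\[
s=t-\int\eta_0\,dr_*,\qquad \tau=t-\int\eta\,dr_* ,
\]
where $\eta_0,\eta:[2M,\infty)\to[-1,1]$ are smooth. We require that $\eta_0(2M)=-1$, that $(1-\eta_0^2)/f>0$ on $[2M,\infty)$, and that $s=t$ for $r\ge3M$. The level sets $\Sigma_s$ are then spacelike hypersurfaces of the kind used in \cite{Hung}, and $\partial_\rho$ denotes $\partial/\partial r$ at fixed $s$. We take $\eta=-1$ for $r\le3M$ and $\eta=1$ for $r\ge4M$. The function $\tau$ is non-decreasing along future causal curves. We choose its additive constant so that $\tau\le0$ on the initial zone
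\[
\cZ:=\{0\le s\le r/4\}.
\]
From now on $\partial_r$ is taken at fixed $\tau$. Then $X=f\partial_r-\eta T$ and
\begin{align}\label{box}
r^2\tilde\Box=r^2\partial_rf\partial_r-\cB T-\cC T^2,\qquad \cB=r^2(2\eta\partial_r+\eta'),\qquad \cC=r^2(1-\eta^2)/f.
\end{align}
The same formula holds in the coordinates $(s,r)$, with operators $\cB_0,\cC_0$ built from $\eta_0$ and $\partial_\rho$.

Let $\jt=(1+\tau^2)^{1/2}$ and $\omega=r/(r+\jt)$. For a positive weight $w$ we write
\[
u=O(w)
\]
if $u$ \emph{and all its iterated derivatives} along $\jt T$, $r\partial_r$ and $\Omega_i$ are bounded by constant multiples of $w$. Thus $T$ gains a factor $\jt^{-1}$, and each of $\partial_r$, $X$ and $r^{-1}$ gains a factor $\jt^{-1}+r^{-1}=(\jt\omega)^{-1}$. Tensors are measured by their components in the coordinates $(\tau,x)$, where $x\in\mathbb R^3$ is Cartesian with $|x|=r$.

\begin{definition}
A smooth solution $h$ of \eqref{Lich} on $\{s\ge0\}$ has data of order $a$ if on $\Sigma_0$ the components of $h$ and $r\mathcal L_Th$, and all their iterated derivatives along $r\partial_\rho$ and $\Omega_i$, are bounded by constant multiples of $r^{-1-a}$.
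\end{definition}
Such a solution satisfies
\begin{align}\label{local}
h=O(r^{-1-a})\quad\text{in }\cZ .
\end{align}
Indeed, for large $\lambda$ the set $\cZ\cap\{\lambda\le r\le2\lambda\}$ lies in the domain of dependence of $\Sigma_0\cap\{\lambda/2\le r\le3\lambda\}$. After a dilation by $\lambda^{-1}$, the coefficients of \eqref{Lich} are bounded in $C^\infty$ there, and the standard local energy estimate applies.

\subsection{spherical harmonics}
For a real spherical harmonic $Y^{m\ell}$ with $\ell\ge1$, let
\[
Z_\alpha=\mathring\epsilon_\alpha{}^\beta\mathring\nabla_\beta Y^{m\ell},\qquad Z_{\alpha\beta}=\mathring\nabla_\alpha Z_\beta+\mathring\nabla_\beta Z_\alpha,\qquad \Lambda=\ell(\ell+1),\qquad\mu=\Lambda-2 .
\]
An odd symmetric tensor is a sum of modes $h^{m\ell}$ with components
\[
h_{AB}=0,\qquad h_{A\alpha}=h_AZ_\alpha,\qquad h_{\alpha\beta}=h_2Z_{\alpha\beta}.
\]
For $\ell=1$ we have $Z_{\alpha\beta}=0$, and we set $h_2=0$. We write $\bh=h_Adx^A=h_0\,d\tau+h_1\,dr$. The bound $h=O(w)$ is equivalent to $(h_0,h_1,h_2/r)=O(rw)$ for all modes, with constants decreasing faster than any power of $\ell$.

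We therefore work with one mode at a time, under the following convention. Once the exponents in an estimate are fixed, each constant in the conclusion is bounded by a power of $\ell$ times finitely many of the constants in the hypothesis. Estimates of this kind can be summed over the modes. In arguments that concern only finitely many $\ell$, we need not track the dependence on $\ell$.

\subsection{Lichnerowicz d'Alembertian for odd solutions}
For a mode of $h$ define $G$, $P$ and $\tilde\bh$ by
\begin{align}\label{GP}
r^2G=\tilde\nabla^A(r^2h_A)-\mu h_2,\qquad d(r^{-2}\bh)=r^{-3}P\,d\tau\wedge dr,\qquad \tilde\bh=\bh-r^2d(r^{-2}h_2).
\end{align}
The gauge one form is $\Gamma=GZ_\alpha dx^\alpha$, so \eqref{HG} means $G=0$. The function $P$ is the gauge-invariant Regge-Wheeler quantity. Put
\[
\cR_\kappa:=r^2\tilde\Box-\Lambda+\frac{M}{r}\kappa .
\]
The operators $\cR_0$ and $\cR_6$ are the Regge-Wheeler operators of spin $1$ and $2$. The deformation tensor $\pi[\xi]$ of $\xi Z_\alpha dx^\alpha$ has $\bh=r^2d(r^{-2}\xi)$, and $h_2=\xi$ if $\ell\geq2$. It has $P=0$ and $r^2G=\cR_0\xi$. The next two lemmas are proved in Appendix \ref{appA}.

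\begin{lemma}\label{equations}
Equation \eqref{Lich} is equivalent to
\begin{align}\label{E}
\mu\tilde\bh=-\star d(rP)+r^4d(r^{-2}G),\qquad\text{and}\qquad \tilde\nabla^A\tilde h_A=G\ \text{ if }\ell\ge2 .
\end{align}
Its solutions satisfy
\begin{gather}
\cR_0G=0,\qquad \cR_6P=2r^2TG,\qquad \cR_0h_0=-\frac{2M}{r}P,\label{three}\\
Th_1=r^2\partial_r(r^{-2}h_0)+r^{-1}P,\qquad \mu Th_2=\mu h_0+X(rP)-r^2TG,\label{rec1}\\
\cR_0h_2=r^2G-\tilde\nabla^A(r^2\tilde h_A).\label{h2eq}
\end{gather}
\end{lemma}

\begin{lemma}\label{decouple}
Let $\cS G=rXG+\big(\frac{4M}r-\frac{\Lambda+4}3\big)G$ and define
\begin{align}\label{PsiW}
\Psi=TP-\cS G,\qquad W=3Th_0+\frac M\Lambda XG-\frac{3M}rG .
\end{align}
Then
\begin{align}\label{system}
\cR_0G=0,\qquad\cR_6\Psi=0,\qquad \cR_0W+\frac Mr(6\Psi-2\Lambda G)=0 .
\end{align}
If $\ell=1$, then $\Psi=0$. If $\ell\ge2$, then
\begin{align}\label{rec2}
T^2h_2=Th_0+\mu^{-1}X(r\Psi)-\tfrac13(rXG-2fG).
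\end{align}
\end{lemma}

We allow $\kappa$ to be a constant lower triangular matrix of size at most three, with entries at most $6\Lambda$ in absolute value. We call $\kappa$ \emph{admissible} if $\kappa^2(\kappa-6)=0$ when $\ell\geq 2$, and $\kappa^2=0$ when $\ell=1$. Then \eqref{system} reads $\cR_\kappa U=0$ with $\kappa$ admissible, where $U=(G,\Psi,W)$ if $\ell\ge2$ and $U=(G,W)$ if $\ell=1$. By \eqref{box},
\[
\cR_\kappa=\cA_\kappa-\cB T-\cC T^2,\qquad \cA_\kappa=r^2\partial_rf\partial_r-\Lambda+\kappa M/r .
\]
We drop the subscript $\kappa$ when it is clear. Note that
\begin{align}\label{indicial}
\cA r^b=\sigma_0(b)r^b+M\sigma_1(b)r^{b-1},\qquad\sigma_0(b)=(b+\ell)(b-\ell-1),\quad\sigma_1(b)=\kappa-2b(b-2).
\end{align}

\begin{lemma}\label{Phi}
For admissible $\kappa$ there is a monic polynomial $\Phi_\kappa(r)$ of degree $\ell+1$, whose coefficients are polynomials in $\kappa$, such that $\cA\Phi_\kappa=0$. It is invertible on $[2M,\infty)$, and every solution of $\cA\phi=0$ that is smooth up to the horizon is $\Phi_\kappa c$ with $c$ constant. The scalar polynomials $\Phi_0$ and $\Phi_6$ are positive and divisible by $r^2$.
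\end{lemma}
\begin{proof}
Let $\Phi=\sum_{b=0}^{\ell+1}a_br^b$, with $a_{\ell+1}=1$ and $\sigma_0(b)a_b=-M\sigma_1(b+1)a_{b+1}$. Then $\cA\Phi=M\kappa a_0/r$. Both $a_0$ and $a_1$ contain the factor $\sigma_1(2)=\kappa$, and also $\sigma_1(3)=\kappa-6$ if $\ell\ge2$. So $\cA\Phi=0$, and $a_0=a_1=0$ for scalar $\kappa$. A smooth solution satisfies
\[
f\phi'=\int_{2M}^r\rho^{-2}(\Lambda-\kappa M/\rho)\phi\,d\rho,
\]
so it is determined by $\phi(2M)$. For scalar $\kappa$ the coefficient in the integral is positive, so a nonzero solution has no zero. In general $\Phi_\kappa$ is triangular with diagonal entries $\Phi_0$ or $\Phi_6$.
\end{proof}
For example, $\Phi_0=r^2$ if $\ell=1$, while $\Phi_0=r^2(r-3M/2)$ and $\Phi_6=r^3$ if $\ell=2$. For $\kappa\in\{0,6\}$ and a function $\psi$, we define
\[
I_\kappa[\psi]:=\int_{\Sigma_0}\Phi_\kappa\,(\cB_0\psi+\cC_0T\psi)\,\frac{dr}{r^2},\qquad\quad \gamma_\ell:=(-1)^{\ell+1}\frac{4M(2\ell+2)!}{[(2\ell+1)!!]^2}.
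\]
If the data of $\psi$ are supported in $r>3M$, then $I_\kappa[\psi]=\int_{t=0}\Phi_\kappa T\psi\,dr_*$.

We need the following stationary solutions. For $\ell=1$ let
\[
K_m:\ \ h_0=\frac1r,\ \ \bh(X)=\frac{2M}{r^2};\qquad\qquad J^{m1}:\ \ h_0=r^2,\ \ \bh(X)=\frac{16M^4}{r^2}.
\]
Both are smooth up to the horizon and have $G=0$. The first has $rP=3$. The second has $P=0$, so it is a deformation tensor. For $\ell\ge2$ let $J^{m\ell}=\pi[\Phi_0]$. For $\ell=1$, the second identity in \eqref{rec1} shows that
\begin{align}\label{dm}
d_m:=\tfrac13\big(rP-r^2G\big)\big|_{r=2M}
\end{align}
is constant along the horizon, so it is determined by the data. We can now state the main theorem.

\begin{theorem}[precise version]\label{main}
Let $a>0$, and let $h$ be an odd solution of \eqref{Lich} such that $h-\sum_me_mK_m$ has data of order $a$ for some constants $e_m$. Put $\hat h=h-\sum_md_mK_m$, and let $\hat h_{\ge\ell}$ be the sum of its modes with angular number at least $\ell$. Let $b_\ell=\max\{\ell,2\}$, and define $n_\ell$ and $c^{m\ell}$ by the table
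\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|c|c|c|c}
 & n_1 & n_\ell,\ \ell\ge2 & c^{m1} & c^{m\ell},\ \ell\geq2\\ \hline
\text{under \eqref{HG}} & 4 & \ell+2 & -\dfrac{160M}3I_0[\xi] & -\dfrac{(2\ell+1)\gamma_\ell}{(2\ell+2)\mu}\,I_6[P]\\ \hline
\text{in general} & 2 & \ell+1 & -8M(d_m-e_m) & \dfrac{\gamma_\ell}{(2\ell+2)(\ell-1)}\,I_0[G]
\end{array}
\]
Here $c^{m\ell}$ is used only if $a>n_\ell$, and $\xi$ is determined by $\hat h^{m1}=\pi[\xi]$ and $r^{-2}\xi\to0$ along $\Sigma_0$.
\begin{enumerate}
\item For $\tau\le2$ we have $h-\sum_me_mK_m=O(r^{-1}\jt^{-a})$. For $\tau\ge2$ and every $\ell\ge1$,
\[
\hat h_{\ge\ell}=O\big(r^{-1}\tau^{-\min\{a,n_\ell\}}\omega^{b_\ell}\big).
\]
\item If $a>n_\ell$, there is $\epsilon>0$ such that for bounded $r$, up to and including the horizon,
\[
\hat h^{m\ell}=c^{m\ell}\,\tau^{-n_\ell-b_\ell}J^{m\ell}+O(\tau^{-n_\ell-b_\ell-\epsilon}).
\]
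\item Each constant $c^{m\ell}$ in the table is nonzero for some solution of the corresponding class with compactly supported data. For all $a,\epsilon>0$ there is an odd solution of \eqref{Lich} and \eqref{HG} with data of order $a$ such that $\tau^{a+2+\epsilon}\hat h$ is unbounded on $\{r=3M\}$.
\end{enumerate}
\end{theorem}

The energies in the main theorem of \cite{Hung} are bounded by a multiple of
\[
E^p(s):=\int_{\Sigma_s}r^p\Big(|L\hat h|^2+r^{-2}\sum_i|\Omega_i\hat h|^2+r^{-2}|\partial_\rho\hat h|^2+r^{-2}|\hat h|^2\Big)dVol_{\Sigma_s}.
\]
They are shown there to decay like $s^{-2+p+\delta}$ for $\delta\le p\le2-\delta$, under \eqref{HG}. For our data we can remove both $\delta$ and \eqref{HG}.

\begin{corollary}\label{cor}
Let $h$ be as in Theorem \ref{main}. If $a>1/2$, then $E^p(s)\le Cs^{-2+p}$ for $0\le p\le2$ and $s\ge1$. If $a>4$ and \eqref{HG} holds, then for bounded $r$,
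\[
\hat h=\frac{8M}{3\tau^6}\Big(\sum_{|m|\le2}I_6[P^{m2}]\,J^{m2}-20\sum_{|m|\le1}I_0[\xi^m]\,J^{m1}\Big)+O(\tau^{-6-\epsilon}).
\]
\end{corollary}

\section{Estimate for the Regge-Wheeler system}
Fix $s_0>0$ such that $\{\tau\ge-r/2\}\subset\{s>-s_0\}$. In sections 3 and 4, $\kappa$ is admissible, $F$ is smooth and vanishes for $s\le-s_0$, and $\psi$ is the \emph{forward solution} of
\[
\cR\psi=F,
\]
that is, the solution which vanishes for $s\le-s_0$. Double integrals are taken over $\mathbb R\times[2M,\infty)$ with respect to $d\tau\,dr=f\,dt\,dr_*$. Let
\[
\|u\|_q^2=\iint r^{-2q-1}|u|^2,
\]
and let $\|u\|_{q,k}$ be the sum of these norms over all derivatives of $u$ of order at most $k$ along $\jt T$ and $r\partial_r$. The goal of this section is the following estimate.

\begin{proposition}\label{basic}
For $0<q<1$ and $k\ge0$ there are $C$ and $k'$ such that
\[
\|\psi\|_{q,k}\le C\ell^{k'}\|F\|_{q,k'}.
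\]
Consequently, if $\|F\|_{q,k}<\infty$ for all $k$, then $\psi$ and $F$ are $O(\jt^{-1/2}r^q)$.
\end{proposition}
The second statement is the Sobolev inequality in the variables $(\operatorname{arsinh}\tau,\log r)$. Since $\kappa$ is triangular, we can estimate the components of $\psi$ one after another. So we may assume that $\kappa$ is a scalar. The equation then reads
\[
L\Lb\psi+V\psi=-fr^{-2}F,\qquad V=fr^{-2}(\Lambda-\kappa M/r)\approx\Lambda fr^{-2}.
\]
In the next three subsections we first take $F$ compactly supported, and we integrate over $\{s\le s_1\}$, where $\psi$ has compact support.

\subsection{$T$ vector field}
For radial functions $\alpha$ and $\beta$,
\begin{equation}\label{null}
\begin{split}
2(\alpha L\psi+\beta\Lb\psi)(L\Lb\psi+V\psi)={}&\Lb\big(\alpha(L\psi)^2+\beta V\psi^2\big)+L\big(\beta(\Lb\psi)^2+\alpha V\psi^2\big)\\
&+(X\alpha)(L\psi)^2-(X\beta)(\Lb\psi)^2-X\big((\alpha-\beta)V\big)\psi^2 .
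\end{split}
\end{equation}
If $\alpha,\beta\ge0$, the fluxes through $\Sigma_{s_1}$ and the horizon are non-negative. For $\alpha=\beta=1$ their sum is
\[
\mathcal E=\int_{\Sigma_{s_1}}\Big((1+\eta_0)(L\psi)^2+(1-\eta_0)(\Lb\psi)^2+2V\psi^2\Big)dr_*+\int_{r=2M}(L\psi)^2\,d\tau,
\]
and we get $\mathcal E\le4\iint r^{-2}|T\psi||F|$.

\subsection{Morawetz vector field}
Let $y=(1-3M/r)(1+M/r)$, as in \cite{DHR}. A direct computation gives
\begin{align*}
&\big(yX\psi+\tfrac12(Xy)\psi\big)(L\Lb\psi+V\psi)=T\Big[\big(yX\psi+\tfrac12(Xy)\psi\big)T\psi\Big]\\
&\qquad-X\Big[\tfrac12y\big((T\psi)^2+(X\psi)^2-V\psi^2\big)+\tfrac12(Xy)\psi X\psi-\tfrac14(X^2y)\psi^2\Big]\\
&\qquad+(Xy)(X\psi)^2+\tfrac14\big(-2yXV-X^3y\big)\psi^2 .
\end{align*}
We have $Xy\ge0$, and Appendix \ref{appB} shows that $-2yXV-X^3y\gtrsim fr^{-3}$. Since $y$ is bounded and $|Xy|+|X^2y|\lesssim fr^{-2}\lesssim V$, the fluxes are bounded by a multiple of $\mathcal E$. Therefore
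\begin{align}\label{Mor}
\iint r^{-3}\psi^2\lesssim\iint r^{-2}\big(|L\psi|+|\Lb\psi|+r^{-2}|\psi|\big)|F| .
\end{align}

\subsection{$r^p$ estimate}
Let $p=2-2q\in(0,2)$, and use \eqref{null} with $\alpha=r^p$ and $\beta=r^{-p}$. Since $p<2$,
\[
-X\big((r^p-r^{-p})V\big)\ge c\Lambda fr^{p-3}-C\Lambda fr^{-3},
\]
with $c,C>0$ independent of $\ell$. We drop the fluxes and add a large multiple of $\Lambda$ times \eqref{Mor}. This gives
\[
\iint r^{p-1}(L\psi)^2+r^{-p-1}(\Lb\psi)^2+r^{p-3}\psi^2\lesssim\Lambda\iint r^{-2}\big(r^p|L\psi|+|\Lb\psi|+r^{-2}|\psi|\big)|F| .
\]
Apply the Cauchy-Schwarz inequality and let $s_1\to\infty$. As $p-3=-2q-1$, we obtain
\begin{align}\label{zero}
\|\psi\|_q^2+\iint r^{p-1}(L\psi)^2+r^{-p-1}(\Lb\psi)^2\lesssim\Lambda^2\|F\|_q^2 .
\end{align}
This holds without the assumption of compact support. Indeed, cutting off $F$ outside a large compact set does not change $\psi$ on a given compact set, and Fatou's lemma applies.

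\subsection{red-shift and higher derivatives}
\begin{proof}[Proof of Proposition \ref{basic}]
Since $T$ commutes with $\cR$, \eqref{zero} also applies to $T^i\psi$. We estimate $T^i(r\partial_r)^k\psi$ by induction on $k$, and it suffices to carry out the inductive step for $i=0$. Let $k\ge1$ and $w=\partial_r^k\psi$. Dividing the equation by $r^2$ and differentiating $k-1$ times gives
\begin{gather}\label{transport}
(f\partial_r-2\eta T+kf')w=H,\\
|H|\lesssim\Lambda r^{-k-1}\sum_{j<k}\Big(|(r\partial_r)^jF|+\sum_{i\le2}|T^i(r\partial_r)^j\psi|\Big).\notag
\end{gather}
With $z=-\eta\,r^{2k-2q}$, we have
\[
2zwH=\partial_r(zfw^2)+T\big(2\eta^2r^{2k-2q}w^2\big)+\big(2kzf'-(zf)'\big)w^2 .
\]
The last coefficient is bounded below by $c\,r^{2k-2q-1}$ both near the horizon and for large $r$. On the remaining compact interval, $w$ is already controlled in $L^2$. For $k=1$ this follows from \eqref{zero}, and for $k\ge2$ from \eqref{transport} with $k-1$ in place of $k$.

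Integrate over $\{\tau\le\tau_1,\ t+r_*\le v_1\}$, where $\psi$ has compact support. The flux through the horizon vanishes and the flux through $\tau=\tau_1$ is non-negative. For large $v_1$ the current is parallel to $\Lb$ on $t+r_*=v_1$, so there is no flux there either. Hence $\iint r^{2k-2q-1}w^2$ is bounded by a multiple of $\iint r^{2k-2q+1}H^2$ and the local term. This closes the induction.

It remains to commute with $\tau T$. Since $[\cR,\tau]=-\cB-2\cC T$,
\[
\cR(\tau T\psi)=\tau TF+F-\cA\psi-\cC T^2\psi .
\]
The last two terms involve only $T$ and $r\partial_r$ derivatives, with bounded coefficients. Suppose that all derivatives with at most $n$ factors $\tau T$ are controlled by derivatives of the source of the same kind. Applying this to the forward solutions $\psi$ and $\tau T\psi$ gives the same statement for $n+1$. The fields $T$ and $\tau T$ together are equivalent to $\jt T$, so the proof is complete.
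\end{proof}

\section{Decay estimate for the Regge-Wheeler system}
Let $\cF^a$ be the space of sources $F=O(r^{-a})$ supported in $\{s\ge-s_0,\ \tau\le2\}$. On this set $\jt\lesssim r$. For $F\in\cF^a$ with $a>\ell+1$, define the vector
\[
I=I[F]:=-\iint r^{-2}\Phi_\kappa F .
\]
Let $\LP_\ell$ and $\LQ_\ell$ be the Legendre functions. We use the standard facts
\begin{gather*}
\LP_\ell(1+z)=\sum_{n=0}^\ell\frac{(\ell+n)!}{(\ell-n)!\,n!^2}\Big(\frac z2\Big)^n,\qquad
\LQ_\ell(1+z)=\frac12\LP_\ell(1+z)\log\frac{z+2}z+\text{polynomial},\\
\LQ_\ell(1+z)=\frac{\ell!}{(2\ell+1)!!}z^{-\ell-1}(1+O(z^{-1}))\quad\text{as }z\to\infty .
\end{gather*}

\begin{theorem}\label{RWthm}
Let $a>1$, and let $F\in\cF^a$ vanish for $\tau\ge0$.
\begin{enumerate}
\item For $\tau\le2$, $\psi=O(\jt^{-a})$.
\item If $a\le\ell+2$ and $0\le b\le\ell+1$, then $\psi=O(\tau^{-a}\omega^b)$ for $\tau\ge2$.
\item If $a>\ell+1$, then $\int_{\mathbb R}\psi\,d\tau=\frac{I}{2\ell+1}r^{-\ell}+O(r^{-\ell-\epsilon})$ for some $\epsilon>0$.
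\item If $a>\ell+2$, then for some $\epsilon>0$ and $\tau\geq2$,
\begin{align}
\psi&=-\frac{4M}{(2\ell+1)!!}\,T^{\ell+2}\LQ_\ell(1+\tau/r)\,I+O(\tau^{-\ell-2-\epsilon})&&\text{for all }r,\label{global}\\
\psi&=\gamma_\ell\,\tau^{-2\ell-3}\Phi_\kappa(r)I+O(\tau^{-2\ell-3-\epsilon})&&\text{for bounded }r.\label{interior}
\end{align}
\end{enumerate}
\end{theorem}
In (3) and (4), $\ell$ is fixed. For scalar $\kappa$, the constant in \eqref{interior} agrees with the classical one \cite{Leaver}.

\subsection{slowly decaying sources}
We write $F=\sum_\lambda F_\lambda$ for a smooth dyadic decomposition in $r$, with $r\approx\lambda$ on the support of $F_\lambda$. We denote the corresponding forward solutions by $\psi_\lambda$. If $F\in\cF^a$, then $\|F_\lambda\|_{q,k}\lesssim\lambda^{1/2-q-a}$. Proposition \ref{basic} gives
\begin{align}\label{dyadic}
\psi_\lambda=O\big(\jt^{-1/2}r^q\lambda^{1/2-q-a}\big),\qquad0<q<1 .
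\end{align}

\begin{lemma}\label{far}
Let $0<q<1$ and $c\in\mathbb R$. If $w$ and $\cR w$ are $O(\jt^{-c}(r/\jt)^q)$ for $\tau$ in some interval, then $Tw=O(\jt^{-c-1})$ there.
\end{lemma}
\begin{proof}
This is clear for $r\le4M\jt$. For larger $r$,
\[
2r\partial_rTw=r^{-1}(\cA w-\cR w)=O\big(\jt^{-c-1}(r/\jt)^{q-1}\big),
\]
which is integrable with respect to $dr/r$ from $r=4M\jt$ to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{RWthm} (1)]
The function $\psi_\lambda$ vanishes for $\tau<-C\lambda$. So for $\tau\le2$ only $\lambda\gtrsim\jt$ contribute, and \eqref{dyadic} with $q=1/2$ gives $\psi=O(\jt^{-a}(r/\jt)^{1/2})$. The source obeys the same bound. By Lemma \ref{far}, $T\psi=O(\jt^{-a-1})$. Now integrate from $\tau=-\infty$.
\end{proof}

\begin{lemma}\label{window}
Let $|c|<1/2$. Suppose that $w$ is the forward solution with source $F_1+F_2$, where $F_1\in\cF^c$ and $\|F_2\|_{1/2-c,k}<\infty$ for all $k$. Then $Tw=O(\tau^{-c-1})$ for $\tau\ge2$.
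\end{lemma}
\begin{proof}
Apply \eqref{dyadic} to $F_1$, with $q$ slightly larger than $1/2-c$ if $\lambda\ge r$ and slightly smaller if $\lambda<r$. The resulting sum is geometric. Together with Proposition \ref{basic} for $F_2$, this shows that $w$ and $\cR w$ are $O(\tau^{-1/2}r^{1/2-c})$ for $\tau\ge2$. Lemma \ref{far} applies.
\end{proof}

\subsection{the stationary operator}
Let $S^b$ be the space of smooth functions on $[2M,\infty)$ which are $O(r^b)$.

\begin{lemma}\label{static}
Let $u\in S^b$. If $-\ell<b<\ell+1$, then $\cA\phi=u$ has a unique solution $\phi\in S^b$, namely
\begin{align}\label{inverse}
\phi(r)=-\Phi(r)\int_r^\infty f^{-1}\Phi^{-2}(r')\int_{2M}^{r'}\rho^{-2}\Phi u\,d\rho\,dr' .
\end{align}
If $\ell$ is fixed and $-\ell-2<b<-\ell$, then \eqref{inverse} is a solution and
\[
\phi=c\,r^{-\ell}+e\,r^{-\ell-1}+S^b,\qquad c=-\frac1{2\ell+1}\int_{2M}^\infty r^{-2}\Phi u\,dr,\qquad e=-\frac{M\sigma_1(-\ell)c}{2\ell+2}.
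\]
\end{lemma}
\begin{proof}
The matrices $\Phi$ and $\Phi'$ commute, so $\Phi\cA(\Phi v)=r^2(f\Phi^2v')'$. Hence \eqref{inverse} is a solution, and it is smooth up to the horizon. For $-\ell<b<\ell+1$ it lies in $S^b$, and uniqueness follows from Lemma \ref{Phi}.

To control the dependence on $\ell$, it again suffices to take $\kappa$ scalar. By \eqref{indicial}, $-r^{-b}\cA r^b$ is affine in $1/r$. Its values at $r=\infty$ and $r=2M$ are $\Lambda-b(b-1)$ and $\Lambda-b-\kappa/2$, and both are positive. So $\cA r^b\le-c_br^b$, with $c_b>0$ independent of $\ell$. The kernel in \eqref{inverse} has a fixed sign, so $|u|\le r^b$ implies $|\phi|\le c_b^{-1}r^b$. Away from the horizon, the derivatives are estimated from the equation on dyadic intervals. Near the horizon they are estimated inductively from $\phi'=f^{-1}\int_{2M}^r\rho^{-2}(u+(\Lambda-\kappa M/\rho)\phi)d\rho$. Each step costs a factor $\Lambda$.

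If $b<-\ell$, the inner integral in \eqref{inverse} equals $-(2\ell+1)c+S^{b+\ell}$. The constant term produces a homogeneous solution with an expansion $cr^{-\ell}+er^{-\ell-1}+\cdots$ at infinity. The value of $e$ follows from \eqref{indicial}.
\end{proof}

\subsection{time integrals}\label{timeint}
Let $F$ be as in Theorem \ref{RWthm}. We first assume that $a<\ell+5/2$, that $a\notin\frac12+\mathbb Z$, and that $a\neq\ell+1,\ell+2$. Let $N\ge1$ be the integer with $|a-N|<1/2$. Let $\psi_N$ and $F_N$ be the $N$-fold integrals of $\psi$ and $F$ from $\tau=-\infty$, so that $\cR\psi_N=F_N$. For $\tau\le2$ we have $F_N=O(r^{N-a})$, while for $\tau\ge0$,
\[
F_N=\sum_{j<N}\frac{\tau^{N-1-j}}{(N-1-j)!}\,u_j,\qquad u_j:=\int\frac{(-\tau)^j}{j!}F\,d\tau\in S^{j+1-a}.
\]
Use \eqref{inverse} to solve
\[
\cA\phi_j=u_j+\cB\phi_{j-1}+\cC\phi_{j-2}\quad(0\le j<N),\qquad\phi_{-1}=\phi_{-2}=0 .
\]
Then
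\[
\Pi:=\sum_{j<N}\frac{\tau^{N-1-j}}{(N-1-j)!}\,\phi_j\qquad\text{satisfies}\qquad\cR\Pi=F_N\ \text{ for }\tau\ge0 .
\]

\begin{lemma}\label{expansion}
We have
\[
\phi_j=c_jr^{j-\ell}+r^{j-\ell-1}(k_j\log r+l_j)+\phi_j^{\rm rem},\qquad\phi_j^{\rm rem}\in S^{j+1-a}.
\]
If $a<\ell+1$, then $c_j=k_j=l_j=0$. If $a>\ell+1$, then
\[
c_j=\frac{2^j\,\ell!\,(2\ell-j)!}{j!\,(\ell-j)!\,(2\ell)!}\,\frac I{2\ell+1}\quad(j\le\ell),\qquad c_{\ell+1}=0 .
\]
If $a<\ell+2$, then $k_j=l_j=0$. If $a>\ell+2$, then $k_0=0$ and $k_j=2Mc_{j-1}$ for $j\ge1$.
\end{lemma}
\begin{proof}
The operator $\cB$ maps $S^b$ to $S^{b+1}$ and equals $2r^2\partial_r$ for large $r$, and $\cC$ has compact support. If $a<\ell+1$, all the exponents $j+1-a$ lie in $(-\ell,1/2)$, and the first part of Lemma \ref{static} applies.

Let $a>\ell+1$, so that $j\le\ell+1$. The second part of Lemma \ref{static} gives the expansion of $\phi_0$, with $c_0=I/(2\ell+1)$. For $j\ge1$, the terms of order $r^{j-\ell}$ match if
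\begin{align}\label{crec}
\sigma_0(j-\ell)c_j=2(j-1-\ell)c_{j-1},
\end{align}
which gives the stated $c_j$. If $a<\ell+2$, all remaining terms lie in $S^{j+1-a}$ with $j+1-a>-\ell$, and Lemma \ref{static} applies.

Let $a>\ell+2$. Then $l_0=-M\sigma_1(-\ell)c_0/(2\ell+2)$. Since $\sigma_0(-\ell)=0$, a logarithm appears for $j=1$. The terms of order $r^{-\ell}$ match if
\[
\sigma_0'(-\ell)k_1+M\sigma_1(1-\ell)c_1=-2(\ell+1)l_0=M\sigma_1(-\ell)c_0 .
\]
Here $c_1=c_0$, $\sigma_0'(-\ell)=-(2\ell+1)$ and $\sigma_1(-\ell)-\sigma_1(1-\ell)=-2(2\ell+1)$. Thus $k_1=2Mc_0$, independently of $\kappa$. What is left of the source lies in $S^{2-a}$, and by Lemma \ref{static} it contributes $l_1r^{-\ell}+S^{2-a}$. For $j\ge2$ we have $\sigma_0(j-\ell-1)\neq0$. The logarithmic terms match if $\sigma_0(j-\ell-1)k_j=2(j-2-\ell)k_{j-1}$, which is \eqref{crec} with $j-1$ in place of $j$. The terms of order $r^{j-\ell-1}$ then determine $l_j$. The rest lies in $S^{j+1-a}$ with $j+1-a>-\ell$.
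\end{proof}

Write $\Pi=\Pi_1+\Pi_2$, where $\Pi_2$ is formed from the $\phi_j^{\rm rem}$. For $\tau\ge1$ put
\[
\Theta=4M\,\LQ_\ell(1+\tau/r)\,c_\ell\quad\text{if }a>\ell+2,\qquad\Theta=0\quad\text{otherwise}.
\]
Note that $c_\ell=I/(2\ell+1)!!$ when $a>\ell+1$. We need two properties of $\Theta$.

First, if $a>\ell+2$, then $N=\ell+2$ and the logarithmic part of $\Pi_1$ is
\[
2M\log r\sum_{i=0}^\ell\frac{(\tau/r)^{\ell-i}}{(\ell-i)!}c_i=2M\,\LP_\ell(1+\tau/r)\,c_\ell\log r .
\]
This is also the $\log r$ term of $\Theta$. All other terms of $\Pi_1$ involve non-positive integer powers of $r$. So in every case $\Pi_1-\Theta$ is, for $1\le\tau\le2$, a smooth function of $(\tau,1/r)$ up to $1/r=0$. In particular $\cB(\Pi_1-\Theta)=O(1)$ there.

Second, Legendre's equation says that $(r^2\partial_r^2-2r^2\partial_rT-\Lambda)\Theta=0$. Hence
\[
\cR\Theta=O\big(r^{-1}\omega^{\ell+1}\log(2+r/\tau)\big)\qquad\text{for }\tau\geq1 .
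\]
The square of this weight has $\tau$-integral $\lesssim r^{-1}$, so the weight has finite norm $\|\cdot\|_q$ over $\{\tau\ge1\}$ for every $q>0$.

Choose cut-off functions $\theta$ and $\zeta$, with $\theta=0$ on $(-\infty,1]$, $\theta=1$ on $[2,\infty)$, $\zeta=0$ on $(-\infty,-1/2]$ and $\zeta=1$ on $[0,\infty)$. Define
\[
w=\psi_N-\theta(\tau)(\Pi_1-\Theta)-\zeta(\tau/r)\Pi_2 .
\]
Since $F_N-\cR\Pi_2=\cR\Pi_1$ for $\tau\ge0$, the function $w$ is the forward solution with source $F_1+F_2$, where
\[
F_1=(1-\theta)\big(F_N-\cR(\zeta\Pi_2)\big),\qquad F_2=\theta\,\cR\Theta-[\cR,\theta](\Pi_1-\Theta).
\]
On $\{\jt\lesssim r\}$, the function $\zeta\Pi_2$ and all its derivatives along $rT$ and $r\partial_r$ are bounded by multiples of $r^{N-a}$. So $F_1\in\cF^{a-N}$. By the two properties of $\Theta$, $\|F_2\|_{q,k}<\infty$ for all $q>0$ and all $k$. Lemma \ref{window} gives $Tw=O(\tau^{N-a-1})$. For $\tau\ge2$ we have $T^Nw=\psi+T^N\Theta$, and therefore
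\begin{align}\label{key}
\psi=-T^N\Theta+O(\tau^{-a}).
\end{align}

This proves \eqref{global}, after decreasing $a$ if necessary. If $a>\ell+1$, then $N\ge2$ and
\[
T^{N-1}w=\int_{-\infty}^\tau\psi\,d\tau'-\phi_0+T^{N-1}\Theta .
\]
Letting $\tau\to\infty$ gives $\int\psi\,d\tau=\phi_0$, which proves part (3).

Next we prove part (2) for $b=0$. For non-exceptional $a$ this is \eqref{key}. For fixed $a$ and large $\ell$ we are in the case $a<\ell+1$, where all constants are polynomial in $\ell$. Suppose that $a<\ell+2$ is exceptional. The seminorms of $F_\lambda$ in $\cF^{a'}$ are $\lesssim\lambda^{a'-a}$, so
\[
\psi_\lambda=O\big(\tau^{-a}(\lambda/\tau)^{a'-a}\big)
\]
for $a'$ close to $a$ on either side. We sum, using $a'>a$ for $\lambda\le\tau$ and $a'<a$ for $\lambda>\tau$. For $a=\ell+2$ we apply the same argument to the difference of $\psi$ and the first term in \eqref{global}. That term is linear in $F$ and is $O(\tau^{-\ell-2})$.

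\subsection{the region $r\leq\tau$}
It remains to prove part (2) for $b>0$, and \eqref{interior}. We may assume that $\tau$ is large and $r\le\tau$. Suppose that $\psi=O(\tau^{-a}\omega^b)$. Then, for $r\le2\tau$,
\begin{align}\label{elliptic}
\cA\psi=\cB T\psi+\cC T^2\psi=O\big(\tau^{-a}(r/\tau)^{b+1}\big).
\end{align}
Let $0\le b'\le b+1$ and $b'<\ell+1$. At fixed $\tau$, multiply $T^i\psi$ by a cut-off function of $r/\tau$ which equals $1$ for $r\le\tau$ and $0$ for $r\ge2\tau$. The operator $\cA$ maps the product to a function with $S^{b'}$ seminorms $\lesssim\tau^{-a-i-b'}$. Lemma \ref{static} gives $\psi=O(\tau^{-a}\omega^{b'})$. By iteration, part (2) holds for all $b<\ell+1$.

For the endpoint, $\ell$ is fixed. Use \eqref{elliptic} with $b=\ell+1/2$ and integrate from the horizon:
\begin{equation}\label{split}
\begin{split}
\psi&=\Phi(r)c(\tau)+\Phi(r)\int_{2M}^rf^{-1}\Phi^{-2}\int_{2M}^{r'}\rho^{-2}\Phi\,\cA\psi\,d\rho\,dr'\\
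&=\Phi(r)c(\tau)+O\big(\tau^{-a}(r/\tau)^{\ell+3/2}\big).
\end{split}
\end{equation}
Evaluating \eqref{split} and its $T$ derivatives at $r=\tau$ gives $c=O(\tau^{-a-\ell-1})$. This completes part (2).

If $a>\ell+2$, we use \eqref{split} with $\ell+2$ in place of $a$. For $r\le\tau$, the first term of \eqref{global} equals $\gamma_\ell\, r^{\ell+1}\tau^{-2\ell-3}(I+O(r/\tau))$. Comparing the two formulas and their $T$ derivatives at $r=\tau^{1-\delta}$, we find
\[
c(\tau)=\tau^{-2\ell-3}\Big(\gamma_\ell I+O\big(\tau^{\delta-1}+\tau^{-\delta/2}+\tau^{(\ell+1)\delta-\epsilon}\big)\Big).
\]
For small $\delta>0$ this gives \eqref{interior}, with a smaller $\epsilon$. Theorem \ref{RWthm} is proved.

\section{Estimate for $h$}
In this section and the next, $h$ is a single mode of a solution of \eqref{Lich} with data of order $a$. By linearity we have taken $e_m=0$. We write $\hat h=h$ if $\ell\ge2$, and $\hat h=h-dK$ with $d=d_m$ and $K=K_m$ if $\ell=1$.

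Let $\chi$ be a smooth function of $s/r$ with $\chi=0$ for $s\le r/8$ and $\chi=1$ for $s\ge r/4$. Suppose that $\cR\psi=0$ for $s\geq0$ and that $\psi=O(r^{-c})$ in $\cZ$. Then $\chi\psi$ is the forward solution with source $F=[\cR,\chi]\psi\in\cF^c$, and $F$ vanishes for $\tau\ge0$. So Theorem \ref{RWthm} applies with exponent $c$. By \eqref{local},
\begin{align}\label{orders}
(h_0,h_1,h_2/r,P)=O(r^{-a}),\qquad (G,\Psi,W)=O(r^{-a-1})\qquad\text{in }\cZ .
\end{align}

If $\kappa$ is scalar and $c>\ell+1$, then $I[F]=I_\kappa[\psi]$. Indeed, with $u=\int_0^\infty(1-\chi)\psi\,ds=O(r^{1-c})$, we have
\[
-\int F\,ds=\int_0^\infty\cR\big((1-\chi)\psi\big)ds=\cA u+(\cB_0\psi+\cC_0T\psi)\big|_{\Sigma_0},
\]
and $\int r^{-2}\Phi\cA u\,dr=0$ by integration by parts. Since $\Phi_\kappa$ is lower triangular, the same formula gives the first component of $I[F]$ for a system.

\subsection{decay estimate}
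\begin{proposition}\label{general}
Let $\ell\ge1$. For $\tau\le2$ we have $(h_0,h_1,h_2/r)=O(\jt^{-a})$. If $a\le\ell+1$ and $0\le b\le\ell$, then for $\tau\ge2$,
\begin{align}\label{genbound}
\hat h_0=O(\tau^{-a}\omega^{b+1}),\qquad(\hat h_1,\hat h_2/r)=O(\tau^{-a}\omega^b).
\end{align}
\end{proposition}
\begin{proof}
By \eqref{PsiW}, \eqref{rec1} and \eqref{rec2}, a bound $U=O(w)$ implies
\begin{align}\label{recbound}
Th_0=O(w),\qquad T^2(h_1,h_2/r)=O\big(w/(\jt\omega)\big).
\end{align}
We apply Theorem \ref{RWthm} to $\chi U$, with exponent $a+1$. For $\tau\le2$, part (1), \eqref{recbound} and \eqref{orders} give $T(\chi h_0)=O(\jt^{-a-1})$ and $T^2(\chi h_1,\chi h_2/r)=O(\jt^{-a-2})$. Integration from $\tau=-\infty$ proves the first claim.

For $\tau\ge2$, part (2) gives \eqref{recbound} with $w=\tau^{-a-1}\omega^{b+1}$. Hence
\[
\check h:=\int_\tau^\infty(\tau'-\tau)\,T^2h\,d\tau'
\]
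is a solution of \eqref{Lich} which obeys \eqref{genbound}. We must identify the solution $k=h-\check h$. It is affine in $\tau$, and by the first claim $(k_0,k_1,k_2/r)$ is bounded on $\{\tau=2\}$. Its vector $U$ is affine in $\tau$ and tends to zero at fixed $r$, so it vanishes. Thus $k$ has $G=0$, $TP=0$ and $Tk_0=0$.

Let $\ell\ge2$. By \eqref{three}, $\cA_6P=0$ and $\cA_0(k_0-P/3)=0$. By Lemma \ref{Phi}, $k_0$ is a polynomial divisible by $r^2$. It is bounded, so $k_0=0$, and then $P=0$ by \eqref{three}. Now \eqref{E} gives $k=\pi[k_2]$, while \eqref{rec1} and \eqref{h2eq} give $Tk_2=0$ and $\cA_0k_2=0$. So $k_2$ is a multiple of $\Phi_0$. Since $k_2/r$ is bounded, $k=0$.

Let $\ell=1$. By \eqref{E}, the function $rP$ of $k$ is constant. It equals $3d$, by \eqref{dm} and the decay of $\check h$. Replace $k$ by $k-dK$, so that $P=0$. Then $\cA_0k_0=0$, and $k_0=0$ as before. By \eqref{rec1}, $Tk_1=0$. The equation $G=0$ now reads $\partial_r(r^2fk_1)=0$, so $k_1=0$ by regularity at the horizon. In both cases $\check h=\hat h$.
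\end{proof}

\begin{proposition}\label{harmonic}
Let $\ell\ge2$ and $G=0$. If $a\le\ell+2$ and $0\le b\le\ell$, then \eqref{genbound} holds.
\end{proposition}
\begin{proof}
By Proposition \ref{general} we may assume that $a>1$, and we know that $h\to0$ at fixed $r$. By \eqref{three}, the pair $(P,h_0)$ solves a system with the admissible matrix $\kappa=\left(\begin{smallmatrix}6&0\\2&0\end{smallmatrix}\right)$. Theorem \ref{RWthm} gives $(P,h_0)=O(\tau^{-a}\omega^{b+1})$. By \eqref{rec1}, $T(h_1,h_2/r)=O(\tau^{-a-1}\omega^b)$. Now integrate from $\tau=\infty$.
\end{proof}

\subsection{leading term for $\ell\geq2$}
We write $\bar u=\int\chi u\,d\tau$. By Theorem \ref{RWthm} (3) and (4), the same vector $I$ gives the coefficient of $r^{-\ell}$ in the time integral and the coefficient of $r^{\ell+1}$ in the tail. We can therefore find relations between the tails by integrating our identities in time.

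\begin{proposition}\label{leading}
Theorem \ref{main} (2) holds for $\ell\ge2$.
\end{proposition}
\begin{proof}
Suppose first that $G=0$ and $a>\ell+2$. Let $(I_P,I_h)$ be the vector $I$ of $(P,h_0)$, so that $I_P=I_6[P]$. Multiply the second identity in \eqref{rec1} by $\chi$ and integrate in $\tau$. The terms in which a derivative falls on $\chi$ are controlled by \eqref{orders}, and we get
\[
\mu\bar h_0+f\partial_r(r\bar P)=O(r^{1-a}).
\]
The coefficient of $r^{-\ell}$ gives $\mu I_h=(\ell-1)I_P$. Now insert \eqref{interior} into \eqref{rec1}. For bounded $r$,
\[
\mu Th_2=\tau^{-2\ell-3}k(r)+O(\tau^{-2\ell-3-\epsilon}),
\]
where $k$ is a Laurent polynomial of degree at most $\ell+1$. Its coefficient of $r^{\ell+1}$ is
\[
\gamma_\ell\big(\mu I_h+(\ell+2)I_P\big)=(2\ell+1)\gamma_\ell I_P .
\]

In the general case, let $a>\ell+1$, and let $(I_G,I_\Psi,I_W)$ be the vector $I$ of $U$, so that $I_G=I_0[G]$. Integrating \eqref{PsiW} in the same way gives
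\begin{align}\label{relations}
\bar\Psi+rf\partial_r\bar G+\Big(\frac{4M}r-\frac{\Lambda+4}3\Big)\bar G=O(r^{-a}),\qquad\bar W=3\lim_{\tau\to\infty}h_0+O(r^{-\ell-1}).
\end{align}
The limit is zero, so $I_\Psi=\frac13(\ell+2)^2I_G$ and $I_W=0$. By \eqref{interior} and \eqref{rec2},
\[
T^2h_2=\tau^{-2\ell-3}k(r)+O(\tau^{-2\ell-3-\epsilon}),
\]
where the coefficient of $r^{\ell+1}$ in $k$ is now
\[
\gamma_\ell\Big(\frac{I_W}3+\frac{\ell+2}\mu I_\Psi-\frac{\ell-1}3I_G\Big)=\frac{2\ell+1}{\ell-1}\gamma_\ell I_G .
\]

In both cases, integrate from $\tau=\infty$ and put $n=n_\ell+\ell$. We obtain
\[
h_2=\tau^{-n}k_*(r)+O(\tau^{-n-\epsilon}),\qquad k_*=c^{m\ell}r^{\ell+1}+O(r^\ell).
\]
Moreover, $P$ and $G$ are $O(\tau^{-n-1})$ for bounded $r$. By \eqref{E} and \eqref{h2eq}, so are $\tilde\bh$ and $\cR_0h_2$. It follows that $\cA_0k_*=0$, so that $k_*=c^{m\ell}\Phi_0$, and that $h=\pi[h_2]+O(\tau^{-n-1})$. This is the claim.
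\end{proof}

\section{Estimate for $\ell=1$}
For $\ell=1$, the bound on $\hat h_1$ in \eqref{genbound} lacks one power of $\omega$. As in \cite{Hung}, we recover $\hat h_1$ from $\hat h_0$ by integrating from the horizon.

\begin{lemma}\label{radial}
Let $\ell=1$. Suppose that $\hat h_0=O(\tau^{-c}\omega^2)$, $\hat h_1=O(\tau^{-c}\omega)$ and $G=O(\tau^{-c-1}\omega^2)$. Then $\hat h_1=O(\tau^{-c}\omega^2)$. If moreover $\hat h_0=c_*\tau^{-c-2}r^2+O(\tau^{-c-2-\epsilon})$ for bounded $r$, with $\epsilon\le1$, then $\hat h=c_*\tau^{-c-2}J^{m1}+O(\tau^{-c-2-\epsilon})$ there.
\end{lemma}
\begin{proof}
We may assume that $r\le\tau$. By \eqref{GP},
\[
\partial_r\big(r^2\hat\bh(X)\big)=r^2G+r^2T\big(\eta\hat h_1+f^{-1}(1-\eta^2)\hat h_0\big)=O(r^2\tau^{-c-1}\omega).
\]
On the horizon $\hat\bh(X)=\hat h_0$. Therefore
\begin{align}\label{hX}
\hat\bh(X)=\frac{4M^2}{r^2}\hat h_0(\tau,2M)+O(\tau^{-c}\omega^2).
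\end{align}
Now $\hat h_1=f^{-1}(\hat\bh(X)+\eta\hat h_0)$. The numerator vanishes on the horizon, so the division costs only one derivative. This proves the first claim. Inserting it into the first display, we see that the error in \eqref{hX} is $O(\tau^{-c-3})$ for bounded $r$. The second claim follows.
\end{proof}

\begin{proposition}\label{one}
For $\ell=1$ we have $\hat h=O(r^{-1}\tau^{-\min\{a,n_1\}}\omega^2)$ for $\tau\ge2$, and Theorem \ref{main} (2) holds.
\end{proposition}
\begin{proof}
In the general case, the bound follows from Proposition \ref{general}, the estimate for $G$ in its proof, and Lemma \ref{radial}. Let $a>2$. The second relation in \eqref{relations} is still valid, and now $h_0\to d/r$. Hence $I_W=9d$. Since $\gamma_1=32M/3$, \eqref{interior} and \eqref{PsiW} give
\[
Th_0=\tau^{-5}k(r)+O(\tau^{-5-\epsilon}),\qquad k=32Md\,r^2+O(r).
\]
The leading term of $G$ is a multiple of $\tau^{-5}r^2$, so $TP=\cS G=r^3X(r^{-2}G)=O(\tau^{-5-\epsilon})$. By \eqref{three}, $\cA_0k=0$, that is, $k=32Md\,r^2$. Thus $\hat h_0=-8Md\,\tau^{-4}r^2+O(\tau^{-4-\epsilon})$, and Lemma \ref{radial} applies.

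Now let $G=0$. We may assume that $a>2$. By \eqref{E}, $rP$ is constant, so $P=0$ and $d=0$ by \eqref{orders}. Hence $r^{-2}\bh$ is closed, and $h=\pi[\xi]$ with $\cR_0\xi=0$. Normalizing $r^{-2}\xi\to0$ along $\Sigma_0$, we have $\xi=O(r^{1-a})$ in $\cZ$. With $c=\min\{a,4\}$, Theorem \ref{RWthm} gives $\xi=O(\tau^{1-c}\omega^2)$. So $h_0=T\xi=O(\tau^{-c}\omega^2)$ and $h_1=O(\tau^{-c}\omega)$. If $a>4$, then \eqref{interior} gives $h_0=-5\gamma_1I_0[\xi]\tau^{-6}r^2+O(\tau^{-6-\epsilon})$. Lemma \ref{radial} completes the proof.
\end{proof}

The bounds are also attained near null infinity. Let $\Xi=r^2\tau^{-2}(\tau+2r)^{-2}$, so that $T^2\LQ_1(1+\tau/r)=2\Xi$. If we use \eqref{global} in place of \eqref{interior} in the last proof, we find, for all $r$,
\[
\hat h_0=-8Md\,\Xi+O(\tau^{-2-\epsilon})\quad(a>2),\qquad h_0=-\tfrac{8M}3I_0[\xi]\,T^2\Xi+O(\tau^{-4-\epsilon})\quad(G=0,\ a>4).
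\]
Here $\Xi\approx\tau^{-2}\omega^2$ and $T^2\Xi\approx\tau^{-4}\omega^2$.

\begin{proof}[Proof of Theorem \ref{main}]
To prove part (1) for $\ell\ge2$, apply Proposition \ref{general} or \ref{harmonic} to every mode with angular number at least $\ell$, with the exponents $\min\{a,n_\ell\}$ and $b=\ell$. The constants grow polynomially in the angular number, so we can sum. The case $\ell=1$ then follows from Proposition \ref{one}, because $n_1\le n_2$ and $b_1=b_2$. The bound for $\tau\le2$ is in Proposition \ref{general}. Part (2) is contained in Propositions \ref{leading} and \ref{one}.

We turn to part (3), first without \eqref{HG}. For $\ell=1$, cutting off the data of $K_m$ at large $r$ gives $d_m=1$ and $e_m=0$. For $\ell\ge2$, take data whose only nonzero entry is $Th_2\ge0$, compactly supported in $r>3M$. By \eqref{rec1}, $r^2TG=-\mu Th_2$ on $\Sigma_0$, so $I_0[G]\neq0$.

Under \eqref{HG}, for $\ell=1$ take $h=\pi[\xi]$, where $\cR_0\xi=0$ and $\xi$ has compactly supported data with $I_0[\xi]\ne0$. For $\ell\ge2$, take a solution of $\cR_6P=0$ with compactly supported data and $I_6[P]\neq0$. Solve $\cR_0h_2=2\mu^{-1}r^2TP$ with zero data, and put
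\[
\bh=r^2d(r^{-2}h_2)-\mu^{-1}\star d(rP).
\]
By \eqref{curl} below, the Regge-Wheeler quantity of this tensor is $P$. We have $\tilde\nabla^A\tilde h_A=0$ and $\mu\tilde\nabla^A(r^2\tilde h_A)=-2r^2TP$. So $G=0$ by \eqref{h2eq}, which holds for every odd tensor, and \eqref{E} is satisfied.

For the last claim, fix a nonzero smooth function $\beta\ge0$ supported in $[1,2]$. Let $\ell=1$, and for large $\lambda$ let $\xi^\lambda$ solve $\cR_0\xi^\lambda=0$ with $\xi^\lambda=0$ and $T\xi^\lambda=\lambda^{-a}\beta(r/\lambda)$ on $\Sigma_0$. The solutions $h^\lambda=\pi[\xi^\lambda]$ satisfy \eqref{HG}, have $d_m=0$, and have data of order $a$ uniformly in $\lambda$. The function $\phi=\int_0^\infty\xi^\lambda ds$ solves $\cA_0\phi=-r^2f^{-1}\lambda^{-a}\beta(r/\lambda)$, and it decays by Theorem \ref{RWthm} (3). Formula \eqref{inverse} gives $\phi(3M)\gtrsim\lambda^{-a}$. On $\{r=3M\}$ we have $h_0^\lambda=0$ for $t\le\lambda/2$, and $\int_0^\infty t\,h_0^\lambda\,dt=-\phi(3M)$. Hence
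\[
\sup_{t\geq0}\,t^{a+2+\epsilon}|h_0^\lambda(t,3M)|\gtrsim\lambda^\epsilon .
\]
The odd solutions of \eqref{Lich} and \eqref{HG} with data of order $a$ form a Fr\'echet space, on which each functional $h\mapsto\hat h_0(t,3M)$ is continuous. The claim follows from the uniform boundedness principle.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $c=\min\{a,1\}>1/2$. Since $K_m=O(r^{-2})$, part (1) of the theorem gives $\hat h=O(r^{-1}\jt^{-c}\omega^2)$ on all of $\{s\ge0\}$. As $L=f\partial_r+(1-\eta)T$, the same bound holds for $rL\hat h$, $\Omega_i\hat h$ and $\partial_\rho\hat h$. Thus
\[
E^p(s)\lesssim\int_{\Sigma_s}r^{p-2}\jt^{-2c}\omega^4\,dr .
\]
The region $r\ge s/2$ contributes $\lesssim s^{p-2}\int\jt^{-2c}d\tau$. In the region $r\le s/2$ we have $\jt\approx s$, and the contribution is $\lesssim s^{p-1-2c}$. The second claim follows from part (2) for $\ell=1,2$ and part (1) for $\ell=3$, since $\gamma_2=-64M/5$.
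\end{proof}

\appendix
\section{derivation of equations}\label{appA}
All the identities below involve functions that are smooth up to the horizon, so it suffices to check them for $r>2M$. We use $\tilde\Box r=2M/r^2$ and
\begin{align}\label{ids}
\tilde\nabla^A\big(r^4\tilde\nabla_A(r^{-2}u)\big)=r^2\tilde\Box u-2u,\qquad\tilde\nabla^A(\star du)_A=0 .
\end{align}
Since $d\star du=-\tilde\Box u\,d\tau\wedge dr$, we also have
\begin{align}\label{curl}
-r^3d\big(r^{-2}\star d(rP)\big)=\big(r^2\tilde\Box P-2P+6MP/r\big)\,d\tau\wedge dr .
\end{align}

\begin{proof}[Proof of Lemma \ref{equations}]
For an odd mode, the linearized Ricci tensor is odd and is given by the standard formulas (see \cite{MP})
\[
2\delta Ric_{A\alpha}=r^{-2}\big(\star d(rP)+\mu\tilde\bh\big)_AZ_\alpha,\qquad2\delta Ric_{\alpha\beta}=(\tilde\nabla^A\tilde h_A)Z_{\alpha\beta}.
\]
On a vacuum background, $2\delta Ric_{ab}=-\Box h_{ab}-2R_{acbd}h^{cd}+\nabla_a\Gamma_b+\nabla_b\Gamma_a$. So \eqref{Lich} says that $2\delta Ric=\pi[G]$, which is \eqref{E}.

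The divergence of the first equation in \eqref{E} gives $\mu G=r^2\tilde\Box G-2G$, that is, $\cR_0G=0$. Applying $r^3d(r^{-2}\,\cdot\,)$ instead, and using \eqref{curl}, gives
\[
\mu P=r^2\tilde\Box P-2P+6MP/r-2r^2TG,
\]
that is, $\cR_6P=2r^2TG$. The first identity in \eqref{rec1} is the definition of $P$. The second is \eqref{E} contracted with $T$. Equation \eqref{h2eq} follows from the definition of $G$ and \eqref{ids}.

Finally, $\mathcal L_T\bh=r^2d(r^{-2}h_0)+r^{-1}P\,dr$. Differentiating the definition of $G$, we obtain
\[
r^2TG=r^2\tilde\Box h_0-2h_0+X(rP)+2MP/r-\mu Th_2 .
\]
Substituting \eqref{rec1} gives the equation for $h_0$, which also appears in \cite{Hung}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{decouple}]
From $r^2(X^2-T^2)G=\Lambda fG$ we get
\begin{align*}
\cR_0(XG)&=\Lambda\Big(-\frac2r+\frac{6M}{r^2}\Big)G,\\
\cR_0(r^{-1}G)&=-2XG+\Big(\frac2r-\frac{6M}{r^2}\Big)G,\\
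\cR_0(rXG)&=2r^2T^2G+2MXG+\frac{2M\Lambda}rG .
\end{align*}
We also have
\[
\frac{6M}r\cS G=6MXG+\Big(\frac{24M^2}{r^2}-\frac{2M(\Lambda+4)}r\Big)G .
\]
Adding these up gives $\cR_6\cS G=2r^2T^2G=\cR_6TP$, so $\cR_6\Psi=0$. Similarly,
\[
\cR_0W=-\frac{6M}r(\Psi+\cS G)+6MXG+\Big(\frac{24M^2}{r^2}-\frac{8M}r\Big)G=\frac Mr(2\Lambda G-6\Psi).
\]
If $\ell=1$, contracting \eqref{E} with $X$ gives $TP=r^3X(r^{-2}G)=rXG-2fG=\cS G$. For \eqref{rec2}, differentiate \eqref{rec1} in time and use
\[
X(r\cS G)-r^2T^2G=-\frac\mu3(rXG-2fG).\qedhere
\]
\end{proof}

\section{Computation}\label{appB}
We check the sign of the zeroth order term in the Morawetz identity. By scaling, let $M=1$. Put $x=1/r\in(0,1/2]$, so that $X=-x^2f\partial_x$ and $y=1-2x-3x^2$. Then
\[
Xy=x^2f(2+6x),\qquad X^3y=x^3f(12x-8x^2-300x^3+576x^4),
\]
and
\[
-2yXV=x^3f\Big(4\Lambda(1-3x)^2(1+x)-2\kappa\,y\,(3x-8x^2)\Big).
\]
The coefficient of $\Lambda$ is non-negative, so it suffices to consider $(\kappa,\Lambda)=(0,2)$ and $(6,6)$. In these cases $-2yXV-X^3y$ equals $x^3f$ times
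\[
p_1=8-52x+32x^2+372x^3-576x^4,\qquad p_2=24-168x+248x^2+432x^3-864x^4,
\]
respectively. In terms of $z=4x-1\in[-1,1]$,
\begin{align*}
16p_1&=9-9z+95z^2-51z^3-36z^4\ge9-9z+8z^2,\\
8p_2&=7-34z+124z^2-54z^3-27z^4\ge7-34z+43z^2 .
\end{align*}
Both quadratic polynomials have negative discriminant. Hence $p_1$ and $p_2$ are bounded below by a positive constant.

\end{document}
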